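\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Fs}{\mathscr{F}}
\newcommand{\Gs}{\mathscr{G}}
\newcommand{\Ps}{\mathscr{P}}
\newcommand{\Qs}{\mathscr{Q}}
\newcommand{\Rs}{\mathscr{R}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\Ts}{\mathscr{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Weighted bounds for rough singular integrals]{A direct proof of the mixed weighted bound for rough homogeneous singular integrals}
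\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyt\"onen, Roncal and Tapiola proved a mixed $A_p$--$A_\infty$ bound for homogeneous singular integrals whose angular part is merely bounded. On $L^2(w)$, their bound is quadratic in $[w]_{A_2}$. We give a short proof of this theorem for all $1<p<\infty$. The kernel is never smoothed, and we use no theorem on Calder\'on--Zygmund operators, no weak type estimate for singular integrals and no interpolation with change of measure. Instead, the bad part of a Calder\'on--Zygmund decomposition is estimated twice, by the size of the kernel and by Plancherel's theorem, and the two estimates are combined by cutting the functions at a suitable height. The two known lemmas on weights that complete the argument are proved in an appendix.
\end{abstract}

\maketitle

\section{Introduction and main results}

The $A_2$ theorem of Hyt\"onen \cite{Hyt} bounds a standard Calder\'on--Zygmund operator on $L^2(w)$ by a multiple of $[w]_{A_2}$, and Lacey \cite{Lacey} showed that Dini continuity of the kernel is enough for this. For homogeneous kernels without any angular continuity, a quantitative bound was found by Hyt\"onen, Roncal and Tapiola \cite{HRT}. The purpose of this note is to prove their theorem by a short direct argument. We first set up its statement.

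Let $\Omega\in L^\infty(\Sp^{d-1})$ have integral zero. The associated \emph{rough homogeneous singular integral} and its truncations are
\[
T_\Omega f(x)=\lim_{\substack{\eps\to0\\ \rho\to\infty}}T_\Omega^{\eps,\rho}f(x),\qquad
T_\Omega^{\eps,\rho}f(x)=\int_{\eps<|y|<\rho}\frac{\Omega(y/|y|)}{|y|^d}f(x-y)\,dy .
\]
All cubes have sides parallel to the axes, and $M$ is the uncentred Hardy--Littlewood maximal operator over cubes. We write
\[
\ave{f}_Q=\frac1{|Q|}\int_Qf,\qquad \ave{f}_{r,Q}=\ave{|f|^r}_Q^{1/r},\qquad w(Q)=\int_Qw .
\]
For $1<p<\infty$ and a weight $w$, put $\sigma=w^{1-p'}$ and
\[
[w]_{A_p}=\sup_Q\,\ave{w}_Q\ave{\sigma}_Q^{p-1},\qquad
[w]_{A_\infty}=\sup_Q\frac1{w(Q)}\int_QM(1_Qw).
\]
The classes $A_p$ and $A_\infty$ are defined by the finiteness of these numbers. As in \cite{HRT}, let
\[
\{w\}_{A_p}=[w]_{A_p}^{1/p}\max\big\{[w]_{A_\infty}^{1/p'},[\sigma]_{A_\infty}^{1/p}\big\},\qquad
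(w)_{A_p}=\max\big\{[w]_{A_\infty},[\sigma]_{A_\infty}\big\}.
\]
Since $1\le[w]_{A_\infty}\le c_d[w]_{A_p}$ (see \cite{HP}) and $\sigma\in A_{p'}$, both are finite for $w\in A_p$. For $p=2$, both are at most $c_d[w]_{A_2}$.

\begin{theorem}[{\cite[Theorem 1.4]{HRT}}]\label{thm:main}
Let $1<p<\infty$ and $w\in A_p$. Then
\[
\|T_\Omega\|_{L^p(w)\to L^p(w)}\le c_{d,p}\|\Omega\|_{L^\infty}\{w\}_{A_p}(w)_{A_p},
\]
and the same bound holds for every truncation $T_\Omega^{\eps,\rho}$. In particular,
\[
\|T_\Omega\|_{L^2(w)\to L^2(w)}\le c_d\|\Omega\|_{L^\infty}[w]_{A_2}^2 .
\]
\end{theorem}

Boundedness on $L^p(w)$ goes back to \cite{DR,Watson,Duo}. The proof in \cite{HRT} expands $T_\Omega$ into smooth operators along a lacunary sequence of smoothing scales. To each of them it applies a quantitative weighted theorem for Dini kernels, and it gains summability by complex interpolation followed by Stein--Weiss interpolation. Lerner \cite{Ler16} shortened the proof of the Dini theorem, which is neither used nor reproved here. A second route, through sparse forms, is due to Conde-Alonso, Culiuc, Di~Plinio and Ou \cite{CCDO}; see also Lerner \cite{Ler19}. Both papers depend on Seeger's microlocal decomposition \cite{Seeger}. Di~Plinio, Hyt\"onen and Li \cite{DHL} avoid that decomposition, and also treat maximal truncations, by returning to smooth pieces and combining localized estimates for Dini kernels with an abstract domination principle.

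Very recently, Honz\'ik and Lerner \cite{HoL} proved that the sharp power of $[w]_{A_2}$ is $3/2$; they report that K.~Li obtained this independently. Their proof uses smoothing, interpolation, the estimates of \cite{Seeger,Ler19} and a new counting argument. It improves the last assertion of Theorem~\ref{thm:main}, and we do not recover this improvement.

We deduce Theorem~\ref{thm:main} from the following estimate. A collection of cubes is \emph{$\eta$-sparse} if its members $Q$ have pairwise disjoint subsets $E_Q$ with $|E_Q|\ge\eta|Q|$.

\begin{theorem}\label{thm:sparse}
Let $1<r<\infty$ and $0<\eps<\rho<\infty$, and let $f,g$ be bounded with compact support. There is a finite $\frac12$-sparse collection $\Ss$ of dyadic cubes such that
\[
|\ave{T_\Omega^{\eps,\rho}f,g}|\le c_d\,r'\,\|\Omega\|_{L^\infty}\sum_{S\in\Ss}|S|\,\ave{f}_{r,3S}\ave{g}_{r,3S}.
\]
\end{theorem}

Stronger versions of this estimate are the main results of \cite{CCDO} and \cite{DHL}, so our contribution is its proof. Consider the interaction of the kernel with those Calder\'on--Zygmund cubes that are $2^s$ times smaller than its own scale. The size of the kernel bounds this interaction in terms of $L^1$ averages, with no decay in $s$. Plancherel's theorem bounds it in terms of $L^\infty$ norms, with decay $2^{-s/2}$. Cutting both functions at height $2^{s/8}$ gives decay $2^{-cs/r'}$ in terms of $L^r$ averages, and the sum over $s$ is of order $r'$. In this way the cancellation of the bad functions does the work of both the smoothing and the microlocal analysis.

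The closest earlier work is \cite{CCDO,DHL}. Decomposing both functions, and writing the local form as a difference of truncated forms, comes from \cite{CCDO}. The cut in height is the device behind the interpolation result in \cite[Section~2]{DHL}; we apply it directly to the rough kernel. Sorting bad cubes by relative size is familiar from \cite{Christ,Seeger}, and Fourier decay is played against their cancellation in the sparse bounds of \cite{Oberlin,BRS}. The passage from sparse forms to weights by the reverse H\"older inequality is standard; see \cite{CCDO,DHL,LPRR}.

\subsection*{Notation}
The pairing is $\ave{f,g}=\int fg$, and $\|\cdot\|_q$ is the unweighted $L^q$ norm. The cube $3Q$ is concentric with $Q$ and has three times its side length $\ell(Q)$. Constants implicit in $\lesssim$ depend only on $d$ in Section~\ref{sec:sparse}, and only on $d$ and $p$ afterwards.

\section{Sparse domination of rough kernels}\label{sec:sparse}

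In this section we prove Theorem~\ref{thm:sparse}. We normalize $\|\Omega\|_{L^\infty}=1$ and write $T=T_\Omega^{\eps,\rho}$.

\subsection{Dyadic cubes and trees}
Let $\D$ be the standard system of half-open dyadic cubes. For $Q\in\D$, define $k(Q)$ by $\ell(Q)=2^{k(Q)}$. Let $\E_j$ be the operator of averaging over the dyadic cubes of side $2^j$. In this section the letters $L,P,Q,R,S$ denote dyadic cubes.

A \emph{tree with top $S$} is a finite collection $\Ts\ni S$ of dyadic subcubes of $S$ that contains, along with any $Q$, all dyadic cubes between $Q$ and $S$. Let $L$ run over the maximal dyadic subcubes of $S$ that are not in $\Ts$. These are pairwise disjoint, and for any numbers $\lambda_Q$, only finitely many of them nonzero,
\begin{equation}\label{eq:subtract}
\Big|\sum_{Q\in\Ts}\lambda_Q\Big|
=\Big|\sum_{Q\subseteq S}\lambda_Q-\sum_L\sum_{Q\subseteq L}\lambda_Q\Big|
\le2|S|\sup_{R\subseteq S}\frac1{|R|}\Big|\sum_{Q\subseteq R}\lambda_Q\Big|.
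\end{equation}
We measure functions along a tree by
\[
\|f\|_{r,\Ts}=\max_{Q\in\Ts}\,\ave{f}_{r,3Q}.
\]

\subsection{$L^2$ estimates}
Let $K_k$ be the part of the kernel of $T$ in $2^{k-1}<|y|\le2^k$, and let $T_kf=K_k*f$. Then $T=\sum_kT_k$ is a finite sum, and
\begin{equation}\label{eq:kernel}
|K_k(y)|\lesssim2^{-kd}1_{\{|y|\le2^k\}},\qquad
|\widehat{K_k}(\xi)|\lesssim\min\big(|2^k\xi|,|2^k\xi|^{-1/2}\big).
\end{equation}
We recall the reason for the Fourier bound, which is from \cite{DR}. For an interval $I\subseteq[\frac12,1]$,
\[
\widehat{K_k}(\xi)=\int_{\Sp^{d-1}}\Omega(\theta)\int_Ie^{-2\pi it2^k\xi\cdot\theta}\,\frac{dt}t\,d\theta .
\]
Since $\int\Omega=0$, we may subtract $1$ from the exponential, which gives the bound $|2^k\xi|$. By integration by parts, the inner integral is $\lesssim\min(1,|2^k\xi\cdot\theta|^{-1})\le|2^k\xi\cdot\theta|^{-1/2}$. Integration over the sphere gives the other bound.

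\begin{lemma}\label{lem:L2}
Let $v\in L^2$, $m\in\Z$ and $s\ge1$, and let $u_j\in L^2$ satisfy $\E_ju_j=0$ for all $j\in\Z$. Then
\begin{align}
\Big\|\sum_{k\le m}T_kv\Big\|_2&\lesssim\|v\|_2,\label{eq:L2good}\\
\sum_k|\ave{T_kv,u_{k-s}}|+\sum_k|\ave{T_ku_{k-s},v}|&\lesssim2^{-s/2}\|v\|_2\Big(\sum_j\|u_j\|_2^2\Big)^{1/2}.\label{eq:L2bad}
\end{align}
\end{lemma}

\begin{proof}
The first bound holds because $\sum_k|\widehat{K_k}|\lesssim1$. For the second, Jensen's inequality on each dyadic cube of side $2^j$ and Plancherel's theorem give
\[
\|F-\E_jF\|_2^2\le2^{-jd}\int_{[-2^j,2^j]^d}\|F-F(\cdot+z)\|_2^2\,dz
\lesssim\int\min(1,|2^j\xi|^2)|\widehat F(\xi)|^2\,d\xi .
\]
Take $F=T_kv$ and $j=k-s$. By \eqref{eq:kernel},
\[
\sum_k\min(1,|2^{k-s}\xi|^2)|\widehat{K_k}(\xi)|^2
\lesssim2^{-s}\sum_k\min\big(|2^{k-s}\xi|,|2^{k-s}\xi|^{-1}\big)\lesssim2^{-s},
\]
and therefore $\sum_k\|T_kv-\E_{k-s}T_kv\|_2^2\lesssim2^{-s}\|v\|_2^2$. As $\ave{\E_{k-s}T_kv,u_{k-s}}=0$, the Cauchy--Schwarz inequality bounds the first sum in \eqref{eq:L2bad}. The second sum is the first one for the kernels $K_k(-y)$, which also satisfy \eqref{eq:kernel}.
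\end{proof}

\subsection{Calder\'on--Zygmund decomposition along a tree}
For $Q\in\D$, put $T_Qf=T_{k(Q)}(1_Qf)$. By \eqref{eq:kernel}, this function vanishes outside $3Q$, and
\begin{equation}\label{eq:size}
|\ave{T_Qf,g}|\lesssim\frac1{|Q|}\int_Q|f|\int_{3Q}|g| .
\end{equation}
The next lemma is the core of the proof.

\begin{lemma}\label{lem:tree}
Let $\Ts$ be a tree with top $S$, let $1<r<\infty$, and let $f,g$ be bounded. Then
\[
\Big|\sum_{Q\in\Ts}\ave{T_Qf,g}\Big|\lesssim r'\,|S|\,\|f\|_{r,\Ts}\|g\|_{r,\Ts}.
\]
\end{lemma}

\begin{proof}
\textbf{Part 1}: The decomposition. Call a dyadic cube $P$ \emph{near} if $P\subset3Q$ for some $Q\in\Ts$ with $\ell(Q)=\ell(P)$. Start from the $3^d$ dyadic cubes of side $\ell(S)$ that form $3S$, and keep replacing near cubes by their dyadic children. This ends with a finite partition $\Ps$ of $3S$, which depends only on $\Ts$. If $P$ is near and $\ell(P)<\ell(S)$, then the parent of $P$ is near, since $\Ts$ is a tree. Hence every near cube is reached and subdivided, and so
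\begin{equation}\label{eq:smaller}
\text{for }Q\in\Ts,\text{ the cube }3Q\text{ is a union of cubes }P\in\Ps\text{ with }\ell(P)<\ell(Q).
\end{equation}
Define
\[
\bar f=\sum_{P\in\Ps}\ave{f}_P1_P,\qquad
f_j=\sum_{P\in\Ps,\ k(P)=j}(f-\ave{f}_P)1_P,
\]
and likewise $\bar g$ and $g_j$. Then $\E_jf_j=0$, and the $f_j$ live on disjoint sets, so that $\sum_j|f_j|^2\le4\|f\|_\infty^2$. Moreover,
\begin{equation}\label{eq:CZ}
\|\bar f\|_\infty\lesssim\|f\|_{1,\Ts}\le\|f\|_\infty,\qquad
\sum_j\|f_j\|_1\le2\int_{3S}|f|\lesssim|S|\,\|f\|_{1,\Ts},
\end{equation}
where the first bound holds because the parent of each $P\in\Ps$ is near.

By \eqref{eq:smaller}, we have $f=\bar f+\sum_{s\ge1}f_{k(Q)-s}$ on $3Q$ for every $Q\in\Ts$, and the same is true of $g$. Thus
\[
\sum_{Q\in\Ts}\ave{T_Qf,g}=\sum_{Q\in\Ts}\ave{T_Q\bar f,\bar g}+\sum_{s\ge1}B_s(f,g),
\]
where $B_s$ is the bilinear form
\[
B_s(f,g)=\sum_{Q\in\Ts}\Big(\ave{T_Qf_{k(Q)-s},g}+\ave{T_Q\bar f,g_{k(Q)-s}}\Big).
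\]
For $R\subseteq S$, the bound \eqref{eq:L2good} gives
\[
\Big|\sum_{Q\subseteq R}\ave{T_Q\bar f,\bar g}\Big|
=\Big|\sum_{k\le k(R)}\ave{T_k(1_R\bar f),1_{3R}\bar g}\Big|
\lesssim|R|\,\|\bar f\|_\infty\|\bar g\|_\infty .
\]
By \eqref{eq:subtract} and \eqref{eq:CZ}, the term with $\bar f$ and $\bar g$ is therefore $\lesssim|S|\,\|f\|_{1,\Ts}\|g\|_{1,\Ts}$.

\textbf{Part 2}: Two estimates for $B_s$. We claim that, for all bounded $f$ and $g$,
\begin{align}
|B_s(f,g)|&\lesssim|S|\,\|f\|_{1,\Ts}\|g\|_{1,\Ts},\label{eq:B1}\\
|B_s(f,g)|&\lesssim2^{-s/2}|S|\,\|f\|_\infty\|g\|_\infty.\label{eq:B2}
\end{align}
The cubes $3Q$ of any one size have bounded overlap, so \eqref{eq:size} gives
\[
|B_s(f,g)|\lesssim\|g\|_{1,\Ts}\sum_k\|f_{k-s}\|_1+\|\bar f\|_\infty\sum_k\|g_{k-s}\|_1 .
\]
Together with \eqref{eq:CZ}, this proves \eqref{eq:B1}.

For \eqref{eq:B2}, sum the terms defining $B_s$ over all $Q\subseteq R$ instead of over $\Ts$. The result is
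\[
\sum_{k\le k(R)}\Big(\ave{T_k(1_Rf_{k-s}),1_{3R}g}+\ave{T_k(1_R\bar f),1_{3R}g_{k-s}}\Big).
\]
Here $k-s<k(R)$, so $1_Rf_{k-s}$ and $1_{3R}g_{k-s}$ are still annihilated by $\E_{k-s}$. By \eqref{eq:L2bad}, the sum is $\lesssim2^{-s/2}|R|\,\|f\|_\infty\|g\|_\infty$ in absolute value. Now \eqref{eq:B2} follows from \eqref{eq:subtract}.

\textbf{Part 3}: The cut in height. We may assume that $\|f\|_{r,\Ts}=\|g\|_{r,\Ts}=1$. For fixed $s$, let $h=2^{s/8}$ and write $f=f^\lo+f^\hi$, where $f^\lo=f1_{\{|f|\le h\}}$. Since $|f^\hi|\le h^{1-r}|f|^r$, we have $\|f^\hi\|_{1,\Ts}\le h^{1-r}$. Split $g$ in the same way. Then
\[
B_s(f,g)=B_s(f^\lo,g^\lo)+B_s(f^\hi,g)+B_s(f^\lo,g^\hi).
\]
Using \eqref{eq:B2} for the first term and \eqref{eq:B1} for the other two, we obtain
\[
|B_s(f,g)|\lesssim\big(2^{-s/2}h^2+h^{1-r}\big)|S|=\big(2^{-s/4}+2^{-s(r-1)/8}\big)|S| .
\]
The sum over $s\ge1$ is $\lesssim\big(1+\frac1{r-1}\big)|S|=r'|S|$.
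\end{proof}

\subsection{Proof of Theorem \ref{thm:sparse}}
Choose $n$ so that $K_k=0$ for $|k|>n$. Let $\Qs$ be the finite collection of dyadic cubes that meet the support of $f$ and have $|k(Q)|\le n$. Then $Tf=\sum_{Q\in\Qs}T_Qf$.

Put the cubes of $\Qs$ with side $2^n$ into $\Ss$. Whenever $S$ has been put into $\Ss$, add the maximal cubes $Q\in\Qs$, $Q\subset S$, for which
\[
\ave{|f|^r}_{3Q}>A\ave{|f|^r}_{3S}\qquad\text{or}\qquad\ave{|g|^r}_{3Q}>A\ave{|g|^r}_{3S}.
\]
Apply the weak $(1,1)$ inequality for $M$ to $1_{3S}|f|^r$ and $1_{3S}|g|^r$. It shows that these cubes cover at most half of $S$ if $A>1$ is a large enough dimensional constant. Taking $E_S$ to be the rest of $S$, we see that $\Ss$ is $\frac12$-sparse.

Let $\Ts(S)$ consist of those $Q\in\Qs$ for which $S$ is the smallest cube of $\Ss$ containing $Q$. These collections partition $\Qs$. Each is a tree with top $S$, and
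\[
\|f\|_{r,\Ts(S)}\le A\ave{f}_{r,3S},\qquad\|g\|_{r,\Ts(S)}\le A\ave{g}_{r,3S}.
\]
Apply Lemma~\ref{lem:tree} to each tree and add the results. \qed

\section{Weighted estimates}

\subsection{The reverse H\"older inequality and sparse sums}
We need two known facts about weights, neither of which involves singular integrals. Their proofs are in Appendix~\ref{app}.

\begin{lemma}[\cite{HP,HPR}]\label{lem:RH}
If $v\in A_\infty$ and $0<\delta\le2^{-d-1}/[v]_{A_\infty}$, then $\ave{v}_{1+\delta,Q}\le2\ave{v}_Q$ for every cube $Q$.
\end{lemma}

The second is a form of the Hyt\"onen--Lacey bound for sparse operators. A collection of cubes is \emph{nested} if any two of its members are disjoint or one contains the other.

\begin{lemma}[\cite{HL}]\label{lem:HL}
Let $w\in A_p$, and let $\Rs$ be a finite, nested, $(2\cdot3^d)^{-1}$-sparse collection of cubes. For nonnegative $\Phi\in L^p(\sigma)$ and $\Gamma\in L^{p'}(w)$,
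\[
\sum_{R\in\Rs}|R|\ave{\sigma}_R\ave{w}_R\,\inf_R\Phi\,\inf_R\Gamma
\lesssim\{w\}_{A_p}\|\Phi\|_{L^p(\sigma)}\|\Gamma\|_{L^{p'}(w)} .
\]
\end{lemma}

We also use the fact that $\{3Q:Q\in\D\}$ is a union of $3^d$ nested collections; see \cite{LN}. Indeed, for $d=1$, sort the intervals $2^k[m,m+3)$ by the residue of $(-1)^km$ modulo $3$. In each class, the intervals of a given length partition $\R$, and both halves of an interval stay in its class. For $d>1$, take products.

\subsection{Proof of Theorem \ref{thm:main}}
Let $\|\Omega\|_{L^\infty}=1$, and let $f,g$ be bounded with compact support. Write $f=\phi\sigma$ and $g=\gamma w$, so that $\|\phi\|_{L^p(\sigma)}=\|f\|_{L^p(w)}$ and $\|\gamma\|_{L^{p'}(w)}=\|g\|_{L^{p'}(\sigma)}$. Define $q$, $t$ and $r$ by
\[
q=\frac{1+\min(p,p')}2,\qquad t=1+\frac{2^{-d-1}}{(w)_{A_p}},\qquad r'=q't' .
\]
Then $r'\lesssim(w)_{A_p}$ and $\frac1r=\frac1q+\frac1{q't}$. H\"older's inequality for $f=\phi\sigma^{1/q}\cdot\sigma^{1/q'}$ and Lemma~\ref{lem:RH} give, for every cube $R$,
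\begin{equation}\label{eq:Holder}
\ave{f}_{r,R}\le\ave{|\phi|^q\sigma}_R^{1/q}\ave{\sigma}_{t,R}^{1/q'}
\le2\ave{\sigma}_R\Big(\frac1{\sigma(R)}\int_R|\phi|^q\sigma\Big)^{1/q}.
\end{equation}
The same holds with $g,\gamma,w$ in place of $f,\phi,\sigma$.

Take $\Ss$ from Theorem~\ref{thm:sparse} and split $\{3S:S\in\Ss\}$ into $3^d$ nested collections. Each of them, say $\Rs$, is $(2\cdot3^d)^{-1}$-sparse. Put
\[
\Phi=\max_{R\in\Rs}1_R\Big(\frac1{\sigma(R)}\int_R|\phi|^q\sigma\Big)^{1/q},\qquad
\Gamma=\max_{R\in\Rs}1_R\Big(\frac1{w(R)}\int_R|\gamma|^qw\Big)^{1/q}.
\]
The maximal operator of a nested collection is bounded on $L^a(\nu)$ with norm at most $a'$, for any underlying measure $\nu$ and any $1<a<\infty$ (Doob's inequality). As $q<\min(p,p')$, it follows that $\|\Phi\|_{L^p(\sigma)}\lesssim\|f\|_{L^p(w)}$ and $\|\Gamma\|_{L^{p'}(w)}\lesssim\|g\|_{L^{p'}(\sigma)}$. By \eqref{eq:Holder} and Lemma~\ref{lem:HL},
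\begin{align*}
\sum_{R\in\Rs}|R|\ave{f}_{r,R}\ave{g}_{r,R}
&\le4\sum_{R\in\Rs}|R|\ave{\sigma}_R\ave{w}_R\,\inf_R\Phi\,\inf_R\Gamma\\
&\lesssim\{w\}_{A_p}\|f\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)}.
\end{align*}
Theorem~\ref{thm:sparse} and duality now give
\[
\|T_\Omega^{\eps,\rho}f\|_{L^p(w)}\lesssim(w)_{A_p}\{w\}_{A_p}\|f\|_{L^p(w)},
\]
uniformly in $\eps$ and $\rho$. This extends to all $f\in L^p(w)\subset L^1_{\mathrm{loc}}$ by truncating $f$ and using Fatou's lemma. By Fatou's lemma again, it holds for $T_\Omega f$ whenever the principal value exists almost everywhere, and in particular on the dense subspace $C_c^\infty$ of $L^p(w)$. \qed

\section{Applications and remarks}

The $m$th power of the Beurling transform $B$ is a homogeneous singular integral with $|\Omega|=m/\pi$; see \cite[Section~4]{HRT}. Theorem~\ref{thm:main} therefore contains the bound
\[
\|B^m\|_{L^p(w)\to L^p(w)}\le c_p\,m\,\{w\}_{A_p}(w)_{A_p}
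\]
obtained there, now without any use of the smoothness of the kernel.

\begin{remark}
Homogeneity entered only through \eqref{eq:kernel}. The proofs apply to any finite sum of convolution operators whose kernels satisfy the size bound in \eqref{eq:kernel} and $|\widehat{K_k}(\xi)|\le\min(|2^k\xi|,|2^k\xi|^{-1})^\alpha$ for some $0<\alpha<1$, as in \cite{DR,DHL}. The factor $2^{-s/2}$ in \eqref{eq:L2bad} becomes $2^{-\alpha s}$, one cuts at height $h=2^{\alpha s/4}$, and the constants also depend on $\alpha$.
\end{remark}

\appendix

\section{Proofs of the two lemmas on weights}\label{app}

The first proof is that of \cite{HPR}. The second combines the sorting of cubes by their $A_p$ product from \cite{LPR} with the familiar method of parallel stopping cubes; compare \cite{HL,HLi}.

\begin{proof}[Proof of Lemma \ref{lem:RH}]
Let $W=[v]_{A_\infty}$ and normalize $\ave{v}_Q=1$. Let $F$ be the maximal function of $v$ over $Q$ and its first $n$ generations of dyadic subcubes. It is bounded, and $F\ge1$ on $Q$. For $\lambda\ge1$, the set $\{F>\lambda\}$ is a disjoint union of maximal cubes $P$, on each of which $\ave{v}_P\le2^d\lambda$ and $F\le M(1_Pv)$. Hence
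\[
v(\{F>\lambda\})\le2^d\lambda|\{F>\lambda\}|,\qquad\int_{\{F>\lambda\}}F\le W\,v(\{F>\lambda\}).
\]
Integrate both inequalities against $\delta\lambda^{\delta-1}d\lambda$ over $(1,\infty)$, and add $\int_QF\le Wv(Q)$ to the second. This gives
\[
\int_QvF^\delta\le v(Q)+2^d\delta\int_QF^{1+\delta},\qquad\int_QF^{1+\delta}\le W\int_QvF^\delta .
\]
Since $2^d\delta W\le\frac12$, we get $\int_QvF^\delta\le2|Q|$. As $n\to\infty$, the function $F$ increases to a limit that is at least $v$ almost everywhere, so $\ave{v^{1+\delta}}_Q\le2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:HL}]
The claim is symmetric under $(p,w,\Phi)\leftrightarrow(p',\sigma,\Gamma)$, so let $p\ge2$. Discard the cubes that contribute zero. Put $m_R=\ave{w}_R^{1/p}\ave{\sigma}_R^{1/p'}\le[w]_{A_p}^{1/p}$. After splitting $\Rs$ and summing a geometric series, we may assume that $\mu\le m_R<2\mu$ for all $R\in\Rs$, provided that we prove the bound with $\mu$ in place of $[w]_{A_p}^{1/p}$. All cubes below belong to $\Rs$.

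The coefficients in the sum are
\[
\lambda_R:=|R|\ave{\sigma}_R\ave{w}_R=m_R^{p'}|R|\ave{w}_R^{2-p'}=m_R\,\sigma(R)^{1/p}w(R)^{1/p'}.
\]
As $0\le2-p'<1$, sparseness and Kolmogorov's inequality for $M$ give
\begin{equation}\label{eq:pack}
\sum_{Q\subseteq R}\lambda_Q\lesssim\mu^{p'}\int_RM(1_Rw)^{2-p'}\lesssim\mu^{p'}|R|\ave{w}_R^{2-p'}\lesssim\mu\,\sigma(R)^{1/p}w(R)^{1/p'}.
\end{equation}

Let $a_R$ and $b_R$ be $\inf_R\Phi$ and $\inf_R\Gamma$ rounded down to integer powers of $2$. Neither increases when $R$ is enlarged. Let $\Fs$ consist of the cubes that are maximal among those with the same value of $a$, and define $\Gs$ in the same way from $b$. Cubes of $\Fs$ with equal $a$ are disjoint, so
\[
\sum_{R\in\Fs}a_R^p\sigma(R)\le\sum_{i\in\Z}2^{ip}\sigma(\{\Phi\ge2^i\})\lesssim\|\Phi\|_{L^p(\sigma)}^p .
\]
Every $Q$ lies in some $R\in\Fs$ with $a_R=a_Q$, and by sparseness
$\sum_{Q\subseteq R}\sigma(Q)\lesssim\int_RM(1_R\sigma)\le[\sigma]_{A_\infty}\sigma(R)$. Therefore
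\[
\sum_{Q\in\Rs}a_Q^p\sigma(Q)\lesssim[\sigma]_{A_\infty}\|\Phi\|_{L^p(\sigma)}^p .
\]
The last two displays also hold with $\Gs,b,p',w,\Gamma$ in place of $\Fs,a,p,\sigma,\Phi$.

Given $Q$, the largest $R\supseteq Q$ with $(a_R,b_R)=(a_Q,b_Q)$ belongs to $\Fs\cup\Gs$. Otherwise, by monotonicity, the next larger cube of $\Rs$ would have the same pair of values. Grouping the cubes $Q$ by this $R$ and using \eqref{eq:pack}, we find that
\[
\sum_{Q\in\Rs}\lambda_Qa_Qb_Q\lesssim\mu\sum_{R\in\Fs\cup\Gs}a_R\sigma(R)^{1/p}\,b_Rw(R)^{1/p'}.
\]
By H\"older's inequality and the preceding bounds, the sum over $\Fs$ on the right is $\lesssim[w]_{A_\infty}^{1/p'}\|\Phi\|_{L^p(\sigma)}\|\Gamma\|_{L^{p'}(w)}$. The sum over $\Gs$ satisfies the same bound with $[\sigma]_{A_\infty}^{1/p}$ in place of $[w]_{A_\infty}^{1/p'}$.
\end{proof}

\end{document}
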